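\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\chiodd}{\chi_{\operatorname{odd}}}
\newcommand{\mw}{\operatorname{mw}}

\title{Short Proofs of Bounds on the Odd Chromatic Number of Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{odd chromatic number} of a graph is the least number of parts in a partition of its vertices into sets that induce subgraphs with all degrees odd. For graphs whose components have even order, Belmonte, Harutyunyan, K\"ohler and Melissinos bounded this number by $2\Delta-1$ in terms of the maximum degree $\Delta$, by $3\mw$ in terms of the modular-width $\mw$, and by $6$ on interval graphs. We give short, self-contained proofs of all three results, including the general theorem behind the first. The new proofs also lower the last two bounds to $\mw+1$ and $5$.
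\end{abstract}

\section{Introduction}

We call a graph \emph{odd} when none of its vertices has even degree, and \emph{even} when none has odd degree. The basic fact about such graphs is due to Gallai (see \cite[Problem 5.17]{Lovasz}).

\begin{theorem}[Gallai]\label{thm:gallai}
The vertices of any graph can be split into two sets, possibly empty, of which one induces an odd graph and the other an even graph.
\end{theorem}

Two lines of research ask what can be achieved with odd subgraphs alone. The first looks for a single large one. Ferber and Krivelevich~\cite{FK} showed that an $n$-vertex graph without isolated vertices has an odd induced subgraph of order at least $n/10000$, and a recent preprint of Zeng~\cite{Zeng} raises this to $n/5$.

The second looks for a partition of all the vertices into sets that induce odd graphs, called an \emph{odd colouring}. The \emph{odd chromatic number} $\chiodd(G)$ is the least number of sets needed.\footnote{The same names are also used for a kind of proper colouring, which plays no role here.} Scott~\cite{Scott} showed that an odd colouring exists exactly when every component has even order, and conjectured that $O(\sqrt n)$ colours then suffice. Belmonte and Sau~\cite{BS} proved that three colours are enough for cographs, and asked how $\chiodd$ depends on rank-width. Aashtab et al.~\cite{AAGS} proved that four are enough for planar graphs and for subcubic graphs, and conjectured the bound $\Delta+1$ for graphs of maximum degree $\Delta$.

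Belmonte, Harutyunyan, K\"ohler and Melissinos~\cite{BHKM} then obtained three main results for graphs $G$ whose components have even order. First, $\chiodd(G)\le 2\Delta-1$, as a consequence of a theorem on hereditary classes with edges of small degree sum. Second, $\chiodd(G)\le 3\mw(G)$, where $\mw$ denotes modular-width. Third, $\chiodd(G)\le 6$ if $G$ is an interval graph. We know of no proofs of these results other than the original ones. Our comparisons refer to the arXiv version of~\cite{BHKM}.

\medskip
\noindent\textbf{Our contribution.} We give a short proof of each of the three results. Besides Theorem~\ref{thm:gallai}, whose proof we recall, there is one tool: a cut vertex of a minimal counterexample can cut off only a single vertex (Lemma~\ref{lem:cut}).

In Section~\ref{sec:degree} we prove the theorem on hereditary classes. Like the authors of~\cite{BHKM}, we look at the components left by deleting the two ends of an edge. Their proof treats six cases and builds a colouring separately in each. We find one small edge cut and shift the colours on one side of it.

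In Section~\ref{sec:mw} we prove $\chiodd(G)\le\mw(G)+1$. From~\cite{BHKM} we take the idea of applying Theorem~\ref{thm:gallai} inside each module, if necessary after setting one vertex aside. Most of the work there goes into decomposing the graph of modules into stars and special trees, and colouring each kind of piece. We need no decomposition, because \emph{any} odd colouring of a graph on one or two representatives per module lifts to $G$ with one extra colour.

In Section~\ref{sec:interval} we prove that five colours suffice for interval graphs, which confirms the expectation in~\cite{BHKM} that six is not optimal. We keep from that paper the greedy left-to-right path and the use of two colours around each of its vertices. The original proof carries a parity defect along the path, using two recursive constructions with four invariants each and a recolouring step. Lemma~\ref{lem:cut} lets us repair each defect at once by moving one vertex, and a greedy colouring finishes the proof.

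\section{Preliminaries}

Graphs are finite and simple, and connected graphs are non-empty. We write $[n]=\{1,\dots,n\}$. The degree and the neighbourhood of a vertex $v$ are $d(v)$ and $N(v)$, and $G[S]$ is the subgraph induced by $S$. We view an odd colouring as an assignment of colours in which every vertex has an odd number of neighbours of its own colour. A graph is \emph{$q$-odd colourable} if it has such a colouring with at most $q$ colours.

Theorem~\ref{thm:gallai} has the following well-known proof by linear algebra (compare~\cite{Caro}).

\begin{proof}[Proof of Theorem~\ref{thm:gallai}]
Work over $\mathbb F_2$. Put $b_v=d(v)+1$, and let $M$ be the adjacency matrix with its diagonal replaced by $b$. Since $M$ is symmetric, $y^{T}My=b^{T}y$ for all $y$, and so $b\in(\ker M)^{\perp}=\operatorname{im}M$. Choose $x$ with $Mx=b$. The parity of the number of neighbours $u$ of $v$ with $x_u=x_v$ is
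\[
\sum_{u\in N(v)}(1+x_u+x_v)=d(v)+(Mx)_v+x_v=1+x_v .
\]
Hence $\{v:x_v=0\}$ induces an odd graph and $\{v:x_v=1\}$ an even graph.
\end{proof}

For each $S\subseteq V(G)$ we fix such a partition of $G[S]$, and speak of the \emph{odd part} and the \emph{even part} of $S$. By the handshake lemma the odd part has even size, so the size of the even part has the same parity as $|S|$.

\medskip
\noindent\textbf{Modular-width.} A \emph{module} is a non-empty set $M\subseteq V(G)$ such that each vertex outside $M$ is adjacent to all of $M$ or to none of it. Between two disjoint modules, either all edges are present or none is. We set $\mw(K_1)=1$. For a larger graph $G$, the \emph{modular-width} $\mw(G)$ is the least $k$ such that $V(G)$ can be partitioned into at least two and at most $k$ modules, each inducing a graph of modular-width at most $k$. Intersecting the modules with a set of vertices shows that passing to an induced subgraph does not increase modular-width.

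\medskip
\noindent\textbf{Critical graphs.} Let $q\ge1$. A connected graph of even order is \emph{$q$-critical} if it is not $q$-odd colourable, but all its smaller connected induced subgraphs of even order are. Such a graph has at least four vertices. If the components of $G$ have even order and $G$ is not $q$-odd colourable, then one of its components is not, so $G$ has a $q$-critical induced subgraph.

\begin{lemma}\label{lem:cut}
Let $G$ be $q$-critical, let $u\in V(G)$, and let $(X,Y)$ be a partition of $V(G)\setminus\{u\}$ with no edge between $X$ and $Y$. Then $|X|\le1$ or $|Y|\le1$.
\end{lemma}

\begin{proof}
Suppose that $|X|,|Y|\ge2$. By symmetry, let $|X|$ be odd and $|Y|$ even. Pick a neighbour $x\in X$ of $u$. The graphs $G[X\cup\{u\}]$ and $G[Y\cup\{u,x\}]$ are connected, of even order, and smaller than $G$. Give each an odd colouring with colours from $[q]$, naming the colours so that the two colourings agree on $u$.

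In the second graph, $u$ is the only neighbour of $x$, so $x$ has the colour of $u$. Thus $u$ has an even number of neighbours of its own colour in $Y$. The first colouring on $X\cup\{u\}$ and the second on $Y$ therefore form an odd colouring of $G$, a contradiction.
\end{proof}

\section{Graphs of bounded degree}\label{sec:degree}

We begin with the general theorem from which~\cite{BHKM} derives its upper bounds for bounded degree and for large girth. The last step of our proof adapts the classical argument that colour-critical graphs have no small edge cuts.

\begin{theorem}[\cite{BHKM}]\label{thm:class}
Let $k\ge2$, and let $\mathcal H$ be a class of graphs closed under vertex deletion. Suppose that every connected graph of even order in $\mathcal H$ has
\begin{itemize}
\item[(I)] two vertices of degree one with the same neighbour, or
\item[(II)] an edge $uv$ with $d(u)+d(v)\le k$.
\end{itemize}
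Then every graph in $\mathcal H$ whose components have even order is $(k-1)$-odd colourable.
\end{theorem}

\begin{proof}
Put $q=k-1$, and suppose that $\mathcal H$ contains a $q$-critical graph $G$. We first observe that
\begin{equation}\label{eq:one}
\text{for every vertex $w$, at most one component of $G-w$ has odd order.}
\end{equation}
Otherwise, by parity, there are at least three such components. Apply Lemma~\ref{lem:cut} with $Y$ the union of the two smallest. The rest of $G-w$ is then a single vertex, so all three components are single vertices and $G=K_{1,3}$. This is impossible, as $K_{1,3}$ is odd.

By~\eqref{eq:one}, property (I) fails, so there is an edge $uv$ with $d(u)+d(v)\le q+1$. We choose a set $A$ of vertices as follows.
\begin{itemize}
\item If $G-\{u,v\}$ has a component of even order, let $A$ be its vertex set.
\item Otherwise $G-\{u,v\}$ has at least two components, all of odd order. By~\eqref{eq:one}, at most one of them is attached only to $u$, and at most one only to $v$. So we can pick a component $C$ attached to $u$ such that all the others are attached to $v$. Let $A=V(C)\cup\{u\}$.
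\end{itemize}
In both cases $A$ and $B=V(G)\setminus A$ induce connected graphs of even order, and every edge between $A$ and $B$ meets $\{u,v\}$. There are $d(u)+d(v)-1\le q$ edges meeting $\{u,v\}$, and at least one of them joins $u$ to a vertex on its own side. Hence fewer than $q$ edges join $A$ to $B$.

Take odd colourings of $G[A]$ and $G[B]$ with colours in $\mathbb Z_q$, and add a constant $s\in\mathbb Z_q$ to all colours on $B$. Each edge between $A$ and $B$ is monochromatic for exactly one value of $s$. For some $s$, therefore, none of them is, and we have an odd colouring of $G$ with at most $q$ colours, a contradiction.
\end{proof}

Taking $k=2\Delta$ for the class of graphs of maximum degree at most $\Delta$ gives the first bound, and with it Scott's theorem that odd colourings exist.

\begin{corollary}[\cite{BHKM}]\label{cor:degree}
If $G$ has maximum degree $\Delta\ge1$ and its components have even order, then $\chiodd(G)\le2\Delta-1$.
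\end{corollary}

\section{Graphs of bounded modular-width}\label{sec:mw}

For a vertex outside a module, all that matters is the parity of the number of times each colour occurs in the module. Theorem~\ref{thm:gallai} lets a whole module imitate one or two of its vertices in this respect.

\begin{theorem}\label{thm:mw}
If the components of $G$ have even order, then $\chiodd(G)\le\mw(G)+1$.
\end{theorem}

\begin{proof}
We may take $G$ to be connected. Partition $V(G)$ into modules $M_1,\dots,M_k$ with $2\le k\le\mw(G)$. Choose $R_i\subseteq M_i$ of size one if $|M_i|$ is odd, and of size two if $|M_i|$ is even. Let $H$ be obtained from $G[R_1\cup\dots\cup R_k]$ by deleting the edges inside the sets $R_i$. Then $H$ has even order at most $2k$, and it is connected because $G$ is connected and $k\ge2$. By Corollary~\ref{cor:degree}, $H$ has an odd colouring $c$. Every colour in use occurs at least twice, so we may assume that the colours lie in $[k]$.

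Define a colouring $c'\colon V(G)\to\{0,1,\dots,k\}$ on each module $M_i$ as follows.
\begin{itemize}
\item If $c$ takes a single value $a$ on $R_i$, give colour $a$ to the even part of $M_i$ and colour $0$ to its odd part.
\item If $R_i=\{x,y\}$ and $c(x)\ne c(y)$, let $y$ keep its colour. Give colour $c(x)$ to the even part of $M_i\setminus\{y\}$ and colour $0$ to its odd part.
\end{itemize}
In both cases, for every colour $a$, including $0$,
\begin{equation}\label{eq:parity}
|\{v\in M_i:c'(v)=a\}|\equiv|\{v\in R_i:c(v)=a\}|\pmod 2 .
\end{equation}

Let $v\in M_i$ and $a=c'(v)$. The neighbours of $v$ outside $M_i$ form a union of modules $M_j$, and the corresponding sets $R_j$ form the neighbourhood in $H$ of every $r\in R_i$. So by~\eqref{eq:parity}, the number of neighbours of $v$ of colour $a$ outside $M_i$ has the same parity as the number of neighbours of $r$ in $H$ that have colour $a$ under $c$.

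If $a=0$, the latter number is zero, while $v$ has an odd number of neighbours of colour $0$ inside $M_i$. If $a\ne0$, we can choose $r$ with $c(r)=a$, so the latter number is odd, while $v$ has an even number of neighbours of colour $a$ inside $M_i$. Hence $c'$ is an odd colouring.
\end{proof}

\begin{remark}
For modular-width two, Theorem~\ref{thm:mw} is the bound of~\cite{BS} for cographs. It is attained by $K_{2,2,2}$, whose only non-empty odd induced subgraphs are single edges.
\end{remark}

\section{Interval graphs}\label{sec:interval}

We cut a critical interval graph into pieces of the following kind, and colour them from left to right.

\begin{lemma}\label{lem:star}
If $|S|$ is even and some $p\in S$ is adjacent to all other vertices of $S$, then $G[S]$ is $2$-odd colourable.
\end{lemma}

\begin{proof}
The even part of $S\setminus\{p\}$ has odd size, so together with $p$ it induces an odd graph. The odd part of $S\setminus\{p\}$ is the second colour class.
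\end{proof}

\begin{theorem}\label{thm:interval}
If $G$ is an interval graph whose components have even order, then $\chiodd(G)\le5$.
\end{theorem}

\begin{proof}
If the theorem fails, there is a $5$-critical interval graph $G$. Represent it by closed intervals, and name the vertices $1,\dots,n$ in non-decreasing order of right endpoint. This standard ordering has the property that
\begin{equation}\label{eq:order}
\text{if $a\le b<c$ and $ac\in E(G)$, then $bc\in E(G)$,}
\end{equation}
since the interval of $c$ contains the right endpoints of $a$ and $c$, and hence that of $b$. For $b<n$, let $N^+(b)$ be the set of neighbours of $b$ larger than $b$. By~\eqref{eq:order}, it contains every vertex outside $[b]$ that has a neighbour in $[b]$. In particular, it is not empty.

Put $p_0=1$ and $p_{i+1}=\max N^+(p_i)$, stopping at the first index $m$ with $p_m\ge n-1$. As $n\ge4$, we have $m\ge1$. Let $T_0=\emptyset$, and for $i\in[m]$ let
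\[
T_i=\begin{cases}
[p_i] & \text{if $p_i$ is even,}\\
[p_i]\cup\{\min N^+(p_i)\} & \text{if $p_i$ is odd.}
\end{cases}
\]
Every $T_i$ has even size, and $T_m=[n]$.

We claim that $T_i\subseteq[p_{i+1}-1]$ for $0\le i<m$. This can fail only if $i\ge1$, the number $p_i$ is odd, and $N^+(p_i)=\{p_{i+1}\}$. But then $3\le p_i\le n-3$, and deleting $p_{i+1}$ separates $[p_i]$ from the remaining $n-p_i-1\ge2$ vertices, contrary to Lemma~\ref{lem:cut}.

The sets $S_i=T_i\setminus T_{i-1}$, for $i\in[m]$, therefore partition $V(G)$ into sets of even size, with $p_i\in S_i$. Every other vertex of $S_i$ lies in $N^+(p_i)$ or in $\{p_{i-1},\dots,p_i-1\}$, so it is adjacent to $p_i$, in the second case by~\eqref{eq:order}. By Lemma~\ref{lem:star}, each $G[S_i]$ is $2$-odd colourable.

Now take five colours. For $i=1,\dots,m$ in turn, give $G[S_i]$ an odd colouring with two colours that appear on no previously coloured neighbour of $S_i$. This is clearly possible for $i\le2$. For $i\ge3$, all vertices of $S_i$ are larger than $p_{i-1}=\max N^+(p_{i-2})$, so they have no neighbour in $[p_{i-2}]$. The only other coloured vertices are those of $S_{i-1}$ and at most one vertex of $T_{i-2}\setminus[p_{i-2}]$. These carry at most three colours, which leaves two for $S_i$.

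No edge between different sets $S_i$ is monochromatic. We have thus found an odd colouring of $G$ with at most five colours, a contradiction.
\end{proof}

\begin{remark}
The argument of~\cite{BHKM} that three colours suffice for a connected \emph{proper} interval graph of even order is also brief in this notation. Continue the sequence until $p_m=n$, and use $T_i=[\,2\lfloor p_i/2\rfloor\,]$ instead. In a proper representation the left endpoints are ordered like the right ones, so $\{p_{i-1},\dots,p_i\}$ is a clique. Hence each $S_i=T_i\setminus T_{i-1}$ is a clique of even size. No edge joins $S_i$ to $S_j$ for $j\ge i+3$, so we may give $S_i$ the colour $i \bmod 3$.
\end{remark}

\section{Conclusion}

Like the proofs in~\cite{BHKM}, ours yield polynomial-time algorithms, given a partition into modules or an interval representation where one is used. Indeed, each appeal to criticality can be read as two recursive calls on graphs of even orders $n_1,n_2<n$ with $(n_1-2)+(n_2-2)\le n-2$, so there are $O(n)$ calls in total.

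The proof of Theorem~\ref{thm:mw} shows that a connected graph $G$ of even order satisfies $\chiodd(G)\le\chiodd(H)+1$ for some connected graph $H$ of even order at most $2\mw(G)$. Any general bound in terms of the order thus transfers to modular-width. For example, Scott's conjecture would give $\chiodd(G)=O(\sqrt{\mw(G)})$.

Some interval graphs need three colours~\cite{BHKM}, so the largest odd chromatic number of an interval graph is $3$, $4$ or $5$. We do not know which. Our arguments also leave open the conjectured bound $\Delta+1$ of~\cite{AAGS} and the question of~\cite{BS} on rank-width.

\end{document}
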